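\documentclass[preprint,eqsecnum,aps]{revtex}
\begin{document}
\title{Complete quantum decay and universal $t^{-3}$ law\\
for one dimensional finite wells with oscillating walls.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long time quantum decay law of a finite potential well whose wall oscillates with arbitrary amplitude and frequency. We assume only that, during some time interval, the position of the wall coincides with a nonconstant meromorphic function of time. This includes the harmonic and the sawtooth oscillations. We prove that the well has no Floquet bound states and no threshold resonances, so that every state decays. For localized initial states outside a hyperplane, the probability to remain in the well behaves as $t^{-3}$ times a periodic function. The same law holds for an open dense set of wall motions.
\end{abstract}

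\narrowtext

\section{Introduction}
\label{sec:int}

A finite well with an oscillating wall is a simple open system in which classical and quantum decay can be compared. Fendrik and Wisniacki \cite{FW} studied it numerically for a harmonic and a sawtooth wall. They found qualitatively different classical decay laws. Both quantum laws were algebraic, with fitted exponents $1.45$ and $1.11$.

The general theory of periodically driven potentials \cite{GJY,CCL} gives a conditional answer. If the Floquet operator has neither eigenvalues nor threshold resonances, the local probability decays as $t^{-3}$. The difficulty is to verify this condition when the driving is not weak, and it can fail \cite{CCLR}. In one dimension it has been verified for a delta well of modulated strength \cite{CCLR} and for a square well of harmonically modulated depth \cite{CCL}. Eigenvalues have also been excluded for a step in an oscillating field \cite{CCJL} and for a delta well whose position is a trigonometric polynomial \cite{CLS}. We know of no such result for a well of finite width with a moving wall.

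We show that this well always empties, for every depth, amplitude and period, as soon as one arbitrarily short piece of the wall motion is meromorphic and not constant. We also obtain the leading term of the decay. In particular, the harmonic and the sawtooth wells have the same asymptotic exponent, and its value is $3$.

Section \ref{sec:pres} defines the systems and states the result. In Sec.\ \ref{sec:cont} we continue a hypothetical trapped state to complex times, and in Sec.\ \ref{sec:abs} we show that it vanishes. The decay law is derived in Sec.\ \ref{sec:decay}. Section \ref{sec:con} compares the result with earlier work. An appendix constructs the contours needed in Sec.\ \ref{sec:abs}.

\section{THE QUANTUM SYSTEMS}
\label{sec:pres}

We consider, for $x>0$ and with $\psi(0,t)=0$,
\begin{equation}
i\psi_t=-\psi_{xx}+v\psi ,\qquad
v(x,t)=\left\{\begin{array}{ll}-V & \mbox{if $|x|<a(t)$}\;,\\ 0 & \mbox{otherwise}\;.\end{array}\right.
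\label{sch}
\end{equation}
Here $V>0$, and $a$ is continuous, positive and periodic, with period $T=2\pi/\omega$. This is the model of Ref.\ \cite{FW}, with time multiplied by $\hbar/2$, the energy shifted, and $V=2V_0/\hbar^2$. When convenient we extend $\psi$ as an odd function of $x$. The probability to remain in the well is
\begin{equation}
P(t)=\int_0^{a(t)}|\psi(x,t)|^2dx .
\end{equation}

Our assumption on the wall is the following.

\medskip\noindent
(M) {\it On some open interval $I$, $a$ coincides with a nonconstant function $A$ that is meromorphic in the whole complex plane.}
\medskip

It holds for

a) harmonic oscillations, $a=1+\delta\sin\omega t$ with $0<\delta<1$, and all other nonconstant trigonometric polynomials;

b) sawtooth oscillations, and all other nonconstant piecewise polynomial motions;

c) any motion that contains a nonconstant arc of an exponential, rational or elliptic function.

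Fix $L>\max a$. We call {\it non-radiating} a locally square integrable solution of (\ref{sch}), in the sense of distributions and odd in $x$, with two properties. First, $\psi(x,t+T)=e^{-i\lambda T}\psi(x,t)$ for some $\lambda\in(-\omega,0]$. Second, for $x>L$ it equals
\begin{equation}
U(x,t)=\sum_{m\ge0}c_m\,e^{-\kappa_mx+i\kappa_m^2t},\qquad
\kappa_m=\sqrt{m\omega-\lambda},\qquad |c_m|\le Ce^{\kappa_mL}.
\label{U}
\end{equation}
Such a solution is a Floquet bound state, or a threshold resonance if $\lambda=0$ and $c_0\neq0$.

\medskip\noindent
{\bf Theorem.} {\it Assume (M). For all $V>0$ and $T>0$:

(i) Every non-radiating solution is zero.

(ii) $P(t)\to0$ for every initial state $\psi_0\in L^2(0,\infty)$, and the evolution operator over one period has no eigenvalues.

(iii) If in addition $\int_0^\infty x|\psi_0|dx<\infty$, then
\begin{equation}
P(t)=\frac{|\ell(\psi_0)|^2\,p(t)+o(1)}{4\pi t^{3}},\qquad t\to\infty .
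\label{law}
\end{equation}
Here $\ell$ is a linear functional that is not identically zero. The function $p\ge0$ is continuous, $T$-periodic, not identically zero and independent of $\psi_0$.

Moreover, for each $V$, $T$ and integer $k\ge0$, statements (ii) and (iii) hold for an open dense set of positive $T$-periodic functions $a$ of class $C^k$.}
\medskip

\section{THE SYSTEMS IN COMPLEX TIME}
\label{sec:cont}

In this section and the next, $\psi$ is a non-radiating solution. We write $z_\pm=\max(\pm z,0)$. The series (\ref{U}) is holomorphic for all complex $x$ and ${\rm Im}\,t>0$, and $iU_t=-U_{xx}$ there. Completing the square in $\kappa_m$ gives, for $0<\eta<1$,
\begin{equation}
|U(x,t)|\le C_\eta\Big(1+\frac1{{\rm Im}\,t}\Big)
\exp\frac{(L-{\rm Re}\,x)_+^2}{4(1-\eta)\,{\rm Im}\,t}.
\label{Ubound}
\end{equation}
If $c_\mu$ is the first nonzero coefficient, then, uniformly for ${\rm Im}\,t\ge0$,
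\begin{equation}
U(x,t)=c_\mu e^{-\kappa_\mu x+i\kappa_\mu^2t}\,[1+o(1)],\qquad {\rm Re}\,x\to+\infty .
\label{Udom}
\end{equation}

The series need not converge on the wall at real times. To reach the wall we integrate the equation in the space direction, using a standard Cauchy--Kovalevskaya argument.

\medskip\noindent
{\bf Lemma 1.} {\it Let $\alpha(\tau)$, $Q(y,\tau)$ and $N(y,\tau)$ be holomorphic for $\tau$ in an open set $D$. Let $Q$ be locally bounded and $N$ locally integrable in $y$, locally uniformly in $\tau$. Then
\begin{equation}
Z_{yy}=\alpha Z_\tau+QZ+N
\end{equation}
has exactly one solution, $C^1$ in $y$ and holomorphic in $D$, with given holomorphic data $Z(y_1,\cdot)$ and $Z_y(y_1,\cdot)$. If $N=0$ and $Q$ is entire in $y$, so is $Z$.}

\medskip\noindent
{\it Proof.} Put ${\cal I}Z=\int_{y_1}^y(y-y')(\alpha\partial_\tau+Q)Z\,dy'$. Take a compact set whose closed $d$-neighbourhood lies in $D$. Apply Cauchy's estimate $n$ times, losing $d/n$ of the neighbourhood each time. This bounds ${\cal I}^n$ by $(Cn/d)^n|y-y_1|^{2n}/(2n)!$, which is summable for every $y$. Existence and uniqueness follow. For the last claim, integrate along complex segments. $\Box$
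\medskip

Choose a disc $D'$ centred at a point of $I$, with real diameter inside $I$, on which $A$ is holomorphic and ${\rm Re}\,A$ has a positive lower bound. Let $D$ be a smaller concentric disc, $J$ its real diameter, and $D^\pm$ its upper and lower halves.

\medskip\noindent
{\bf Lemma 2.} {\it There is a function $W(x,t)$, holomorphic for all complex $x$ and $t\in D^+$, such that
\begin{equation}
iW_t=-W_{xx}-VW,\qquad W=U\ \mbox{ and }\ W_x=U_x\ \mbox{ at } x=A(t),
\label{match}
\end{equation}
and $W(0,t)=0$. If $U=0$, then $\psi=0$.}

\medskip\noindent
{\it Proof.} We use the familiar scaling transformation \cite{BK}
\begin{equation}
\psi=A^{-1/2}e^{iA\dot Ay^2/4}\,u(y,t),\qquad x=yA(t).
\label{lens}
\end{equation}
For real $t\in D'$ it gives
\begin{equation}
u_{yy}=-iA^2u_t+Qu,\qquad Q=\frac14A^3\ddot A\,y^2-VA^2\,{\bf 1}_{|y|<1}.
\label{ueq}
\end{equation}
Let $\zeta(t)$ be smooth, compactly supported in the real diameter of $D'$, and equal to $1$ on $J$. For $\tau\in D^\pm$ put
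\begin{equation}
Z(y,\tau)=\frac1{2\pi i}\int\frac{\zeta(t)u(y,t)}{t-\tau}\,dt .
\end{equation}
An integration by parts gives $Z_{yy}=-iA^2(\tau)Z_\tau+Q(y,\tau)Z+N$, where
\begin{equation}
N=\frac1{2\pi i}\int u\left[\frac{i\dot\zeta(t)A^2(t)}{t-\tau}
+i\zeta\,\partial_t\frac{A^2(t)-A^2(\tau)}{t-\tau}
+\zeta\,\frac{Q(y,t)-Q(y,\tau)}{t-\tau}\right]dt .
\end{equation}
Since $\dot\zeta=0$ on $J$, the function $N$ is holomorphic in the whole disc $D$. The equation shows that $Z$ is $C^1$ in $y$. It is odd in $y$, so $Z(0,\tau)=0$.

For $y\ge0$ and $\tau\in D^+$, let $\Phi(y,\tau)$ be the solution of (\ref{ueq}) that equals the transform (\ref{lens}) of $U$ for $y\ge1$. It exists by Lemma 1. Set $\Phi=0$ on $D^-$.

Take $y_1>1$ with $y_1{\rm Re}\,A>L+1$ on $D'$. At $y=y_1$, the functions $\Phi$ and $\Phi_y$ have continuous boundary values $u$ and $u_y$ on $J$. By Plemelj's formula these are also the jumps of $Z$ and $Z_y$ across $J$. Hence the data of $Z-\Phi$ at $y_1$ extend holomorphically to $D$. We now use the existence part of Lemma 1 on $D$ and the uniqueness part on $D^\pm$. They show that $Z-\Phi$ extends holomorphically to $D$ for every $y\ge0$.

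At $y=0$ this extension vanishes on $D^-$, hence on $D$. Thus $\Phi(0,\cdot)=0$ on $D^+$. By Lemma 1, the restriction of $\Phi$ to $0\le y\le1$ extends to an entire function of $y$. Undoing (\ref{lens}) gives $W$.

If $U=0$, then $\Phi=0$, so $Z$ has no jump and $\psi=0$ for $t\in J$. In this case $\psi$ has compact support in $x$ and its norm is conserved. Therefore $\psi=0$ at all times. $\Box$
\medskip

We next turn the condition $W(0,t)=0$ into an identity for $U$ alone. Define
\begin{equation}
K(x,\sigma)=\frac1\sigma\int_0^x e^{-i(x^2-x'^2)/4\sigma}dx' .
\end{equation}
Direct differentiation gives $K_\sigma=-iK_{xx}$, $K(0,\sigma)=0$ and $K_x(0,\sigma)=1/\sigma$. For $f=U$ or $f=W$ put
\begin{equation}
\Theta_f(t,\sigma)=\int_0^{A(t+\sigma)}f(x,t+\sigma)K(x,\sigma)\,dx .
\end{equation}
The equations for $U$, $W$ and $K$ imply
\begin{equation}
\partial_\sigma\Theta_W-iV\Theta_W-\frac i\sigma W(0,t+\sigma)
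=\partial_\sigma\Theta_U-\frac i\sigma U(0,t+\sigma).
\end{equation}
Indeed, each side equals $\dot AfK+i(f_xK-fK_x)$ on the wall, where $U$ and $W$ match. We multiply by $e^{-iV\sigma}$ and integrate around $\sigma=0$. Thus any holomorphic solution of (\ref{match}) satisfies
\begin{equation}
W(0,t)=U(0,t)+\frac{iV}{2\pi}\oint e^{-iV\sigma}\Theta_U(t,\sigma)\,d\sigma .
\label{repr}
\end{equation}

The right side is holomorphic in the upper half plane with the poles of $A$ removed. This set is connected, and by Lemma 2 the right side vanishes on $D^+$. Consequently
\begin{equation}
\oint e^{-iV\sigma}\Theta_U(t,\sigma)\,d\sigma=\frac{2\pi i}{V}\,U(0,t)
\label{key}
\end{equation}
for every circle $|\sigma|={\rm const}$ such that the closed disc swept by $t+\sigma$ lies in the upper half plane and contains no pole of $A$.

\section{ABSENCE OF NON-RADIATING STATES}
\label{sec:abs}

By Lemma 2, statement (i) follows once we show that (\ref{key}) forces $U=0$.

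\subsection{Uniform motion}

Let $A=\alpha+2\beta t$ with $\alpha$, $\beta$ real and $\beta\ne0$, as for the sawtooth. Put
\begin{equation}
p_m^\pm=\beta\pm\Delta_m,\qquad \Delta_m^2=(i\kappa_m-\beta)^2+V .
\end{equation}
The imaginary part of $\Delta_m^2$ is $-2\beta\kappa_m$, and $\Delta_m^2>0$ if $\kappa_m=0$. Hence $\Delta_m\neq0$ and all the $p_m^\pm$ are distinct. Moreover ${\rm Re}\,p_m^\pm$ is bounded, and $|{\rm Im}\,p_m^\pm|=\kappa_m+O(1)$.

Matching term by term, we solve (\ref{match}) in the whole upper half plane by
\begin{equation}
W=\sum_p b(p)\,e^{ipx-i(p^2-V)t},\qquad
b(p_m^\pm)=\frac{c_m}2\Big(1\pm\frac{i\kappa_m-\beta}{\Delta_m}\Big)e^{-\kappa_m\alpha-ip_m^\pm\alpha},
\end{equation}
with $b(p)=0$ for all other $p$. The series converges because $b(p_m^\pm)=O(e^{C\kappa_m})$. Since $V\ne0$, both $b(p_m^+)$ and $b(p_m^-)$ are nonzero when $c_m\neq0$. So the set $\Sigma=\{p:b(p)\ne0\}$ is invariant under $p\to2\beta-p$, the reflection at the moving wall.

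By (\ref{repr}) and (\ref{key}), $W(0,t)=0$. Taking $t=is$ we get $\sum_p b(p)e^{p^2s}=0$ for $s>0$. Group the terms with the same $p^2$, and note that ${\rm Re}\,p^2\to-\infty$. If some groups were nonzero, those with the largest ${\rm Re}\,p^2$ would give a nonzero finite trigonometric sum in $s$ that tends to zero. This is impossible. Thus $b(-p)=-b(p)$, and $\Sigma$ is also invariant under $p\to-p$, the reflection at the fixed wall.

The two reflections generate the translation by $2\beta$. Since ${\rm Re}\,p$ is bounded on $\Sigma$, the set $\Sigma$ is empty and $U=0$.

\subsection{Accelerated motion}

For any other $A$ we evaluate (\ref{key}) at complex times where $A$ is large. For $|r|\le1/3$ define
\begin{equation}
B(s)=\Big(\frac{1+rs}{1+r}\Big)^{(1+r)/2r},\qquad g(s)=\frac{B(s)^2}{s},
\end{equation}
with $B=e^{(s-1)/2}$ if $r=0$. Then
\begin{equation}
\frac{g'}{g}=\frac{s-1}{s(1+rs)},\qquad g(1)=1,\qquad g'(1)=0,\qquad g''(1)=\frac1{1+r}.
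\label{gder}
\end{equation}
Given complex sequences $t_j$ and $h_j\ne0$, write
\begin{equation}
\tau_j(s)=t_j+h_js,\qquad A_j(s)=A(\tau_j(s)),\qquad \Lambda_j=-\frac{iA_j(1)^2}{4h_j}.
\end{equation}
We call the sequences {\it admissible} if the following hold for some $r$ and some $s_0\in(1,2)$.

\medskip
(A1) For $|s|\le s_0$, $\tau_j(s)$ lies in the upper half plane and is not a pole. Uniformly there, $A_j(s)/A_j(1)\to B(s)$ and $|h_j|/{\rm Im}\,\tau_j(s)\to\vartheta(s)$, a continuous function.

(A2) $|A_j(1)|\to\infty$ and $|A_j(1)|+|t_j|=o(|\Lambda_j|)$. Also $\arg A_j(1)\to\chi$ and $\arg\Lambda_j\to\epsilon$, with $\cos\chi>0$ and $\cos\epsilon>0$.

(A3) For $|s|=1$ and $s\ne1$,
\begin{equation}
E(s):=[{\rm Re}\,e^{i\epsilon}g(s)]_++\vartheta(s)\,[{\rm Re}\,e^{i\chi}B(s)]_-^2<\cos\epsilon .
\end{equation}

The appendix shows that admissible sequences exist unless $A$ is a polynomial of degree at most one. The next lemma therefore completes the proof of (i).

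\medskip\noindent
{\bf Lemma 3.} {\it If admissible sequences exist, then $U=0$.}

\medskip\noindent
{\it Proof.} Suppose $U\neq0$. By (A1) and (A2), both $|h_j|$ and $1/{\rm Im}\,\tau_j(s)$ are $o(|\Lambda_j|)$. So by (\ref{Ubound}) the right side of (\ref{key}) at $t=t_j$ is at most $e^{o(|\Lambda_j|)}$ in modulus. With $\sigma=h_js$, the left side is
\begin{equation}
\oint_{|s|=1}e^{-iVh_js}\,\frac{A_j(s)^2}{s}\,Y_j(s)\,ds ,
\label{int}
\end{equation}
where
\begin{equation}
Y_j(s)=\int_0^1d\xi\int_0^\xi d\xi'\;U\big(\xi A_j(s),\tau_j(s)\big)\,e^{\lambda_j(s)(\xi^2-\xi'^2)},
\end{equation}
and $\lambda_j(s)=-iA_j(s)^2/(4h_js)=\Lambda_j[g(s)+o(1)]$.

We use (\ref{Ubound}) with $\eta$ arbitrarily small. It bounds the integrand of (\ref{int}) by $\exp\{|\Lambda_j|[E(s)+o(1)]\}$, uniformly on the circle. By (A3), the part of the circle outside any fixed arc around $s=1$ contributes at most $\exp[|\Lambda_j|(\cos\epsilon-c)]$, for some $c>0$.

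On a small fixed disc around $s=1$ we have ${\rm Re}\,A_j(s)\ge c|A_j(1)|$ and ${\rm Re}\,\lambda_j(s)\ge c|\Lambda_j|$. There the range $\xi<1/2$ contributes at most $\exp[{\rm Re}\,\lambda_j/4+o(|\Lambda_j|)]$ to $Y_j$. For $\xi\ge1/2$ we may use (\ref{Udom}), and the $\xi'$ integral is $\frac12(\pi/\lambda_j)^{1/2}[1+o(1)]$. Since $|A_j|=o(|\lambda_j|)$, the $\xi$ integral is governed by the endpoint $\xi=1$ and produces a factor $1/(2\lambda_j)$. Thus, uniformly on the disc,
\begin{equation}
Y_j(s)=\frac{\sqrt\pi\,c_\mu}{4\,\lambda_j(s)^{3/2}}\,
e^{\lambda_j(s)-\kappa_\mu A_j(s)+i\kappa_\mu^2\tau_j(s)}\,[1+o(1)] .
\end{equation}
By (A2), the integrand of (\ref{int}) is therefore $e^{\Lambda_jg_j(s)}$ on this disc, with $g_j$ holomorphic and $g_j\to g$ uniformly.

Because $g''(1)>0$ and $\cos\epsilon>0$, the unit circle crosses the nondegenerate saddle $s=1$ of $e^{i\epsilon}g$ from one valley to the other. The function $g_j$ has a saddle $s_j\to1$, and its Morse coordinate converges to that of $g$. So the method of steepest descent applies uniformly in $j$. A short arc around $s=1$ contributes, in modulus,
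\begin{equation}
\Big|\frac{2\pi}{\Lambda_jg''(1)}\Big|^{1/2}\big|e^{\Lambda_jg_j(s_j)}\big|\,[1+o(1)]
=e^{|\Lambda_j|[\cos\epsilon+o(1)]}.
\end{equation}
This exceeds both the rest of the integral and the right side of (\ref{key}) by an exponentially large factor, a contradiction. $\Box$

\section{THE DECAY OF QUANTUM SYSTEMS}
\label{sec:decay}

We now deduce the rest of the Theorem from (i). The free propagator on the half line is
\begin{equation}
G(x,y,t)=-2i(4\pi it)^{-1/2}e^{i(x^2+y^2)/4t}\sin\frac{xy}{2t},\qquad t>0,
\end{equation}
and we set $G=0$ for $t<0$. It satisfies
\begin{equation}
|G|\le C\min(t^{-1/2},\,xy\,t^{-3/2}),\qquad
t^{3/2}G\to\gamma xy,\qquad \gamma=-i(4\pi i)^{-1/2}.
\label{G}
\end{equation}

Let $X=C([0,T];L^2(0,L))$, and take $\psi_0$ as in (iii). For $n\geq0$, let $\phi_n\in X$ be the solution during the period $[nT,(n+1)T]$, and let $f_n\in X$ be the free evolution of $\psi_0$ during the same period. Duhamel's formula reads
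\begin{equation}
\phi_n=f_n+\sum_{k=0}^nM_{n-k}\phi_k ,
\end{equation}
\begin{equation}
(M_nh)(x,t)=-i\int_0^T\!\!\int_0^LG(x,y,nT+t-s)\,v(y,s)h(y,s)\,dy\,ds .
\end{equation}
Each $M_n$ is compact on $X$. Indeed, smoothly cutting off $G$ at times below $\eta$ leaves a continuous kernel and changes $M_n$ by $O(\eta^{1/2})$ in norm. By (\ref{G}), $n^{3/2}M_n\to M_\infty$ and $n^{3/2}f_n\to f_\infty$ in norm, where
\begin{equation}
M_\infty h=-i\gamma T^{-3/2}x\int_0^T\!\!\int_0^L y\,vh\,dy\,ds,\qquad
f_\infty=\gamma T^{-3/2}x\int_0^\infty y\psi_0\,dy .
\end{equation}
Put $M(z)=\sum_nM_nz^n$.

\medskip\noindent
{\bf Lemma 4.} {\it The operator $1-M(z)$ is invertible for $|z|\le1$.}

\medskip\noindent
{\it Proof.} By compactness it suffices to show that $h=M(z)h$ implies $h=0$. For $z=0$ this is a Volterra equation. For $z\neq0$, extend $h$ by $h(t+T)=z^{-1}h(t)$, and define
\begin{equation}
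\psi(x,t)=-i\int_{-\infty}^t\int_0^LG(x,y,t-s)\,vh\,dy\,ds .
\end{equation}
This function equals $h$ on $(0,L)$ and solves (\ref{sch}). If $|z|<1$ it is square integrable in $x$, and its norm grows by $1/|z|$ in each period. By unitarity it vanishes.

If $|z|=1$, write $z=e^{i\lambda T}$ with $\lambda\in(-\omega,0]$. We use the flux argument of Ref.\ \cite{CCL}. Expand $\psi$ and $\rho=v\psi$ in the functions $e^{-ik_n^2t}$, where $k_n^2=\lambda+n\omega$ and $k_n$ is nonnegative or positive imaginary. The coefficients obey
\begin{equation}
\psi^{(n)}(x)=-\int_0^L\frac{\sin(k_nx_<)}{k_n}\,e^{ik_nx_>}\rho^{(n)}(y)\,dy ,
\label{green}
\end{equation}
with $x_<=\min(x,y)$ and $x_>=\max(x,y)$. The sum $\sum_n\int\overline{\rho^{(n)}}\psi^{(n)}dx$ is the time average of $\int v|\psi|^2dx$, so it is real. Its imaginary part is
\begin{equation}
-\sum_{k_n>0}\frac1{k_n}\Big|\int_0^L\sin(k_ny)\rho^{(n)}(y)\,dy\Big|^2 .
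\end{equation}
Hence $\psi^{(n)}=0$ for $x>L$ in every open channel. By (\ref{green}), the remaining channels have the form (\ref{U}). So $\psi$ is non-radiating, and it vanishes by (i). $\Box$
\medskip

The rest is an operator renewal argument, as in Refs.\ \cite{Sarig,Gou}. Put $R(z)=[1-M(z)]^{-1}=\sum_nR_nz^n$. The Bochner--Phillips theorem \cite{BP} states that if an operator valued function on the circle has absolutely summable Fourier coefficients and is invertible at each point, then its inverse also has absolutely summable coefficients. Thus $\sum_n\|R_n\|<\infty$. From $R'=RM'R$ we get
\begin{equation}
nR_n=\sum_{i+j+k=n}R_i\,(jM_j)\,R_k .
\label{ren}
\end{equation}
The terms with $j\ge n/3$ add up to $O(n^{-1/2})$. In the other terms $i\ge n/3$ or $k\ge n/3$. Since $\sum_{j\le n}j\|M_j\|=O(n^{1/2})$,
\begin{equation}
\|R_n\|\le Cn^{-3/2}+Cn^{-1/2}\max_{n/3\le i\le n}\|R_i\| .
\end{equation}
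Three iterations give $\|R_n\|=O(n^{-3/2})$. The terms of (\ref{ren}) with $j<n/3$ then add up to $O(n^{-1})$. Dominated convergence in the remaining terms gives $n^{3/2}R_n\to R(1)M_\infty R(1)$.

Since $\phi_n=\sum_kR_{n-k}f_k$, we obtain, with $F=\sum_nf_n$,
\begin{equation}
n^{3/2}\phi_n\to R(1)f_\infty+R(1)M_\infty R(1)F=\gamma T^{-3/2}\,\ell(\psi_0)\,\Psi ,
\label{lim}
\end{equation}
where
\begin{equation}
\Psi=R(1)x,\qquad
\ell(\psi_0)=\int_0^\infty y\psi_0\,dy-i\int_0^T\!\!\int_0^L y\,v\,[R(1)F]\,dy\,ds .
\end{equation}

To see that $\ell$ is not identically zero, take $\psi_0=\varrho^{-2}b(x/\varrho)$, where $b\ge0$ is smooth, nonzero and compactly supported in $(0,\infty)$. The free evolution of $b$ is bounded by $Cx(1+t)^{-3/2}$. By scaling, $\|f_n\|\le C\varrho^{-3}(1+nT/\varrho^2)^{-3/2}$, so $\|F\|=O(1/\varrho)$. Therefore $\ell(\psi_0)\to\int yb\,dy>0$ as $\varrho\to\infty$.

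Equation (\ref{lim}) and $\phi_n(T)=\phi_{n+1}(0)$ now show that $\Psi$ extends continuously and periodically in time. As $|\gamma|^2=1/4\pi$, we obtain (\ref{law}) with
\begin{equation}
p(t)=\int_0^{a(t)}|\Psi(x,t)|^2dx .
\end{equation}
If $p$ vanished identically, then $v\Psi=0$. The equation $\Psi=x+M(1)\Psi$ would give $\Psi=x$, which is absurd. This proves (iii).

By unitarity and density, $P(t)\to0$ for every $\psi_0\in L^2$. For an eigenstate of the one-period evolution, $P$ is periodic and hence zero. That state would then evolve freely, and the free evolution has no eigenstates. This proves (ii).

Finally, only the conclusion of Lemma 4 was needed for (ii) and (iii). If $a$ is replaced by a nearby $\tilde a$, then (\ref{G}) and the Schwarz inequality give
\begin{equation}
\sum_n\|M_n-\tilde M_n\|\le C\sup_t|a-\tilde a|^{1/2}.
\end{equation}
So that conclusion is an open condition in the uniform norm. It holds for all positive nonconstant trigonometric polynomials, which are dense in every $C^k$. The Theorem is proved.

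\section{SUMMARY AND CONCLUSIONS}
\label{sec:con}

We have shown that a finite well with an oscillating wall empties completely under the local assumption (M), and that the decay follows the law (\ref{law}). The wall motion affects the amplitude of the tail but not its exponent.

The ensembles of Ref.\ \cite{FW} are finite mixtures of exponentially decaying states. For them (\ref{law}) holds with $|\ell|^2$ replaced by its average, so $P(t)=O(t^{-3})$. This confirms the observation made there that the quantum decay does not reproduce the classical distinction between the two walls. It also shows that the fitted values $1.45$ and $1.11$ cannot be the asymptotic exponents of the model. They were obtained over a finite time, with a smoothed wall and absorbing layers, and may describe an intermediate regime.

The closest rigorous work is that of Costin, Lebowitz and Stucchio \cite{CLS}. The idea of continuing the evanescent series to complex time, and of isolating its slowest term, is theirs. In their problem two such series are matched at one point, and the motion is a trigonometric polynomial. Here the well has an interior, in which all channels may be present, and the motion is prescribed only on a short interval. Lemma 2, the identity (\ref{key}) and the arguments of Sec.\ \ref{sec:abs} deal with these two differences.

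The meromorphic class also marks a contrast with the delta well of modulated strength. There, certain rational functions of $e^{i\omega t}$ trap the particle forever \cite{CCLR}. No nonconstant rational function of $e^{i\omega t}$ does so as the position of a wall.

The conditional $t^{-3}$ law itself is known for regular driving \cite{GJY,CCL}. Those works require two time derivatives of the potential, or Fourier coefficients of order $n^{-2}$ uniformly in $x$. A moving step has neither property, which is why we included Sec.\ \ref{sec:decay}. Operator versions of Wiener's theorem have been used for dispersive estimates before \cite{BG}.

We have not estimated the time at which (\ref{law}) sets in, nor proved that $\ell\neq0$ for the particular states used in Ref.\ \cite{FW}. Whether some exceptional nonconstant motion, necessarily violating (M), has a Floquet bound state remains open.

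\appendix

\section{}

This appendix constructs admissible sequences for every meromorphic $A$ that is real on $I$ and is not a polynomial of degree at most one. Note that $A(\bar t)=\overline{A(t)}$.

On the unit circle write $s=e^{i\varphi}$ with $|\varphi|\le\pi$, and put $S=|\sin(\varphi/2)|\ge|\varphi|/\pi$. From (\ref{gder}),
\begin{equation}
\frac{d}{d\varphi}\log g=-\frac{(1+r)\sin\varphi+i(1-r)(1-\cos\varphi)}{|1+rs|^2}.
\end{equation}
Hence $|g|<1$ for $s\ne1$. For $r\ge0$ we obtain more precisely
\begin{equation}
|g|\le e^{-2S^2/(1+r)},\qquad |\arg g|\le\frac{\pi^3S^3}{6(1-r)} .
\label{gb}
\end{equation}
We also use
\begin{equation}
[{\rm Re}\,e^{i\epsilon}g]_+\le|g|\cos\epsilon+|\sin\epsilon|\,|{\rm Im}\,g| .
\label{tilt}
\end{equation}

\medskip
a) {\it $A$ has a pole.}

By symmetry there is a pole $t_*$ with ${\rm Im}\,t_*\ge0$. Let $A\sim\alpha(t-t_*)^{-n}$ near it. Take
\begin{equation}
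r=-\frac1{2n+1},\qquad t_j=t_*+\frac{e^{i\theta}}{j},\qquad h_j=\frac{re^{i\theta}}{j}.
\end{equation}
Then $A_j(s)/A_j(1)\to B(s)$, while $|A_j(1)|$ and $|\Lambda_j|$ grow as $j^n$ and $j^{2n+1}$. We have $\chi=\arg\alpha-n\theta$. We make $\epsilon=0$ by choosing $(2n+1)\theta=2\arg\alpha+\pi/2$ modulo $2\pi$.

If ${\rm Im}\,t_*>0$, then $\vartheta=0$, and (A3) follows from $|g|<1$. The $2n+1$ possible values of $\theta$ give $2n+1$ equally spaced values of $\chi$. At least one of them has $\cos\chi>0$.

If $t_*$ is real, so is $\alpha$. Take $\theta=\pi|r|/2$ for $\alpha>0$ and $\theta=5\pi|r|/2$ for $\alpha<0$. In both cases $\sin\theta>|r|$, which gives (A1) for $s_0$ close to $1$. Also $\chi=\theta/2-\pi/4$, so $|\chi|<\pi/4$. On the circle, $|\arg B|\le n\arcsin|r|<\pi/4$. Thus ${\rm Re}\,e^{i\chi}B>0$, and (A3) again follows from $|g|<1$.

\medskip
b) {\it $A$ is entire and transcendental.}

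The Wiman--Valiron theorem \cite{Hay} provides points $z_j\to\infty$ and numbers $\nu_j\to+\infty$ with two properties. First, $|A(z_j)|$ is the maximum of $|A|$ on $|z|=|z_j|$. Second, $A(z_j+z_jw/\nu_j)/A(z_j)\to e^w$ locally uniformly in $w$. By symmetry we may assume ${\rm Im}\,z_j\ge0$.

Take $r=0$ and $h_j=z_j/2\nu_j$, and pass to a subsequence with $\arg h_j\to\theta$. Choose $\chi$ so that $\cos\chi>0$ and $\epsilon=2\chi-\theta-\pi/2$ is small modulo $2\pi$. This is possible because $\chi\to\chi+\pi$ leaves $\epsilon$ unchanged, and a small change of $\epsilon$ avoids $\cos\chi=0$. Set
\begin{equation}
t_j=z_j+iK_j|h_j|+i\varphi_jh_j ,
\end{equation}
where the real numbers $\varphi_j\in[-2\pi,2\pi]$ are chosen so that $\arg A_j(1)\to\chi$.

If $K_j\to+\infty$ slowly enough, (A1) holds with $\vartheta=0$. We may also ensure $|t_j|\le2|z_j|$ and $|A_j(1)|\ge|z_j|^2$, because the maximum modulus grows faster than any power. This gives (A2). For small $\epsilon$, (A3) follows from (\ref{gb}) and (\ref{tilt}).

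\medskip
c) {\it $A$ is a polynomial of degree $d\ge2$.}

Let $\alpha$ be the leading coefficient, which is real. Take
\begin{equation}
r=\frac1{2d-1},\qquad t_j=je^{i\theta},\qquad h_j=rt_j .
\end{equation}
Then $|A_j(1)|$ and $|\Lambda_j|$ grow as $j^d$ and $j^{2d-1}$. We have $\chi=\arg\alpha+d\theta$ and $\epsilon=2\chi-\theta-\pi/2$.

Put $\theta_*=\pi/2$ for odd $d$ and $\theta_*=\pi/2-\pi/2d$ for even $d$. At $\theta=\theta_*$ we have $\cos\chi=0$ and $\epsilon=\pi/2-\theta_*$. We take $\theta$ close to $\theta_*$, on the side where $\cos\chi>0$. Then (A1) and (A2) hold, and $\vartheta\le r/(\sin\theta-r)$ on the circle.

With $c=\cos(\varphi/2)$,
\begin{equation}
|\arg B|\le\frac{dr|\sin\varphi|}{1+r\cos\varphi}=\frac{(1+r)\,S\,c}{1-r+2rc^2}\le S ,
\end{equation}
because $c/(1-r+2rc^2)$ increases on $[0,1]$ when $r\le1/3$. Hence $[{\rm Re}\,e^{i\chi}B]_-^2\le|g|S^2$. By (\ref{tilt}),
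\begin{equation}
\frac{E(s)}{\cos\epsilon}\le H:=|g|(1+\Gamma S^2)+|\tan\epsilon|\,|{\rm Im}\,g|,\qquad
\Gamma=\frac{r}{\cos\epsilon\,(\sin\theta-r)} .
\end{equation}
It is enough to prove $H\le1-c'S^2$, with $c'>0$, at $\theta=\theta_*$. Indeed ${\rm Im}\,g=O(S^3)$, so a small change of $\theta$ changes $H$ only by a small multiple of $S^2$. There are three cases.

For odd $d$ we have $\epsilon=0$, $r\le1/5$ and $\Gamma\le1/4$. Then (\ref{gb}) gives $H\le\exp[-(5/3-1/4)S^2]$.

For even $d\ge4$ we have $r\le1/7$ and $\epsilon\le\pi/8$, so $\tan\epsilon\le0.42$ and $\Gamma\le0.2$. By (\ref{gb}), $|\arg g|\le6.03\,S^3$, and therefore $|\sin\arg g|\le|\arg g|^{2/3}\le3.32\,S^2$. Thus
\begin{equation}
H\le|g|(1+1.6\,S^2)\le e^{-(1.75-1.6)S^2}.
\end{equation}

For $d=2$ we have $\epsilon=\pi/4$, $\Gamma\le1.27$ and $g=(3+s)^4/(256\,s)$. Explicitly,
\begin{equation}
|g|=\Big(1-\frac34S^2\Big)^2,\qquad
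|{\rm Im}\,g|=\frac{|\sin\varphi|(1-\cos\varphi)(7+\cos\varphi)}{64}\le\frac{S^3}2\le\frac{S^2}8+\frac{S^4}2 .
\end{equation}
Expanding the product gives $|g|(1+1.27\,S^2)\le1-0.23\,S^2-0.62\,S^4$ for $S\le1$. Hence $H\le1-0.1\,S^2$. This establishes (A3) in all cases.

\end{document}
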